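# Takagi's key variety via quartics containing three planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi constructed a 13-dimensional affine variety and proved that the prime $\mathbb Q$-Fano threefolds of type No. 5.4 are linear sections of its weighted projectivization. We give short proofs of both the structure theorem for this variety and the linear section theorem, with no computer calculation. The main tools are a normal form obtained by comparing pole orders and a single application of Bézout's theorem.

## 1. Introduction

We work over $\mathbb C$. A *half-point* is a singularity of type $\frac12(1,1,1)$. A $\mathbb Q$-factorial $\mathbb Q$-Fano threefold $X$ is *prime* if $A=-K_X$ generates its Weil divisors modulo numerical equivalence. In that case every member of $|A|$ is a prime divisor. The *genus* of $X$ is $h^0(A)-2$. An embedding in a weighted projective space is *anticanonical* if $\mathcal O_X(1)=\mathcal O_X(A)$ and the homogeneous coordinate ring is Gorenstein.

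### 1.1. The theorems

Give $\mathbb C^{14}$ coordinates $x,y,z\in\mathbb C^2$ and $p=(p_{ijk})\in\mathbb C^8$, and put
$$f=\sum_{i,j,k=1}^2p_{ijk}x_iy_jz_k,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Write $f_x$ for the column $(\partial f/\partial x_i)$, $f_{xy}$ for the matrix $(\partial^2f/\partial x_i\partial y_j)$, and so on. Let $H\subset\mathbb C^{14}\times\mathbb C^3_{u,v,w}$ be the scheme defined by the nine equations
$$\begin{aligned}
uJx&=f_x,& vJy&=f_y,& wJz&=f_z,\\
vw&=-\det f_{yz},& uw&=-\det f_{xz},& uv&=-\det f_{xy}.
\end{aligned}\tag{1}$$
These are the equations of $\mathscr H^{13}_{\mathbb A}$ in [T2], with $(u_1,u_2,u_3)=(u,v,w)$ and $(\boldsymbol x_1,\boldsymbol x_2,\boldsymbol x_3)=(Jx,Jy,Jz)$.

**Theorem A** ([T2, Theorem 1.1]).

1. *The group $(\mathrm{GL}_2)^3\rtimes\mathfrak S_3$ acts on $H$.*
2. *Let $\widehat H\subset\mathbb P^8\times\mathbb C^8_p$ be defined by (1). The projection $\widehat H\to\mathbb C^8_p$ is equidimensional outside the origin, and its general fibre is $\mathbb P^2\times\mathbb P^2$.*
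3. *$H$ is an irreducible normal variety of dimension $13$ with factorial Gorenstein terminal singularities.*
4. *The ideal of $H$ has $9$ minimal generators with $16$ minimal relations.*

Give $x,y,z,p$ weight 1 and $u,v,w$ weight 2. For a linear subspace $\Lambda\subset\mathbb C^{14}$, let $R_\Lambda$ be the graded coordinate ring of $H\cap(\Lambda\times\mathbb C^3)$. For $\dim\Lambda=5$, put
$$X_\Lambda=\operatorname{Proj}R_\Lambda\subset\mathbb P(1^5,2^3).$$
This is the section of the weighted projectivization of $H$ by nine hypersurfaces of weight 1.

**Theorem B** ([T2, Theorem 1.3]).

1. *For general $\Lambda$, the scheme $X_\Lambda$ is a threefold whose only singularities are three half-points. Every $X_\Lambda$ with this property is a prime $\mathbb Q$-Fano threefold, is anticanonically embedded of codimension $4$, and is of type No. 5.4 at each singular point.*
2. *Let $X$ be a prime $\mathbb Q$-Fano threefold with only half-points as singularities, of type No. 5.4 at one of them. Then $X\cong X_\Lambda$ for some $\Lambda$, and $X$ is anticanonically embedded of codimension $4$.*

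### 1.2. Previous work and what is new

Both statements are due to Takagi, and the only complete proofs I know of are those in [T2].

- For Theorem A, he computes a free resolution in Singular, classifies the orbits of $2\times2\times2$ arrays and the fibres over them, and studies Pfaffian charts and a blow-up.
- For Theorem B(1), he constructs a Sarkisov link of a 12-fold by toric GIT and restricts it to the threefold. He notes that one can instead invoke Campo's study of such links [C].
- For Theorem B(2), he uses the base locus, general elephant and embedding theorems of [T1, II] in a seven-step birational argument.

The proofs below are new and use none of these ingredients.

Presenting a codimension 4 variety as a triple unprojection of a hypersurface is an idea found in an example of Brown, Kerber and Reid [BKR, §4.5]. Neves and Papadakis [NP] prove that parallel unprojections are Gorenstein. We borrow this viewpoint, but need no theorem about unprojection.

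Our inputs are standard commutative algebra, the theorems of Bertini, Lefschetz and Ehresmann, Riemann–Roch, and the entries of Takagi's tables that give the term "type No. 5.4" its meaning.

### 1.3. The two types

Let $X$ be a prime $\mathbb Q$-Fano threefold of genus 3 whose singularities are three half-points. Let $Y\to X$ be the blow-up of one of them, $P$, with exceptional divisor $E$, and put $L=-K_Y-E$. By [T1, I, Theorem 0.3], the 2-ray game from $Y$ ends with a variety $Y'$, isomorphic to $Y$ in codimension one, of one of two kinds.

- **No. 4.1.** $Y'$ is a conic bundle over a quadric cone in $\mathbb P^3$, and the pullback of the hyperplane class is numerically $2L$.
- **No. 5.4.** $Y'$ is a quintic del Pezzo fibration over $\mathbb P^1$, and a fibre is numerically $L$.

This defines the *type of $X$ at $P$*. The genus and the number of half-points are part of the definition.

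Near $P$, write $X$ as $\mathbb C^3/\pm1$. A section $s$ of $mA$ becomes a function on $\mathbb C^3$ with the same parity as $m$. Let $\operatorname{ord}_Ps$ be its order at the origin. Since $L$ is the pullback of $A$ minus $\frac32E$,
$$H^0(mL)=\{s\in H^0(mA):\operatorname{ord}_Ps\ge3m\}.\tag{2}$$
In particular $h^0(L)\ge5-3=2$. In type No. 5.4, some member of $|L|$ therefore meets a general fibre. Being numerically a fibre, it contains that fibre and then equals it. Hence
$$\text{type No. 5.4}\quad\Longrightarrow\quad h^0(L)=2,\quad h^0(2L)=3.\tag{3}$$

## 2. A normal form

Let $S$ be a polynomial ring in $n$ variables. Consider the following situation.

> $(*)$ $I_1,I_2,I_3\subset S$ are distinct ideals, each generated by two independent linear forms, and $F$ is an irreducible quartic form with $F\in I_i\setminus I_i^2$ for each $i$.

The localization of $S/(F)$ at $I_i$ is then a discrete valuation ring. Let $\nu_i$ be its valuation on $\mathbb K=\operatorname{Frac}(S/(F))$. If $I_i=(l_1,l_2)$ and $F=l_1a_1+l_2a_2$, then the element $r=a_2/l_1=-a_1/l_2$ of $\mathbb K$ satisfies
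$$\nu_i(r)=-1,\qquad \nu_j(r)\ge0\quad(j\ne i).\tag{4}$$
Indeed, $\nu_j(r)=\min_k\nu_j(a_k)-\min_k\nu_j(l_k)$ for every $j$.

**Lemma.** *Let $S$ be the coordinate ring of an $n$-dimensional subspace $\Lambda\subset\mathbb C^{14}$. Suppose that $F=f|_\Lambda$ and the ideals $I_1=(x_1,x_2)$, $I_2=(y_1,y_2)$, $I_3=(z_1,z_2)$ satisfy $(*)$. Then $R_\Lambda$ embeds in $\mathbb K$ as an $S$-algebra. It is Cohen–Macaulay of dimension $n-1$, with Hilbert series*
$$\frac{1-t^4}{(1-t)^n}+\frac{3t^2}{(1-t)^{n-2}(1-t^2)}.\tag{5}$$

*Proof.* Since $F=x^{\mathsf T}f_x=y^{\mathsf T}f_y=z^{\mathsf T}f_z$, the first row of (1) defines elements $u,v,w\in\mathbb K$, to which (4) applies. They also satisfy the second row. For example, with $M=f_{yz}$ we have $vy=-JMz$, so
$$vw\,Jz=vM^{\mathsf T}y=-M^{\mathsf T}JMz=-(\det M)Jz.$$
This gives a homomorphism $R_\Lambda\to\mathbb K$.

In $R_\Lambda$ we have $F=u\,x^{\mathsf T}Jx=0$. Filter $R_\Lambda$ by degree in $u,v,w$. By (1), the associated graded ring is a quotient of
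$$\begin{aligned}
G&=S[u,v,w]/(F,uI_1,vI_2,wI_3,uv,uw,vw)\\
&=S/(F)\oplus u\,(S/I_1)[u]\oplus v\,(S/I_2)[v]\oplus w\,(S/I_3)[w].
\end{aligned}$$
A nonzero element of $G$ of degree $k\ge1$ in $u,v,w$ has the form $au^k+bv^k+cw^k$ with, say, $a\notin I_1$. The same expression in $\mathbb K$ has $\nu_1=-k$, whereas every expression of lower degree has $\nu_1>-k$. In degree zero, $S/(F)$ embeds in $\mathbb K$. Therefore $\operatorname{gr}R_\Lambda=G$ and $R_\Lambda\to\mathbb K$ is injective. Formula (5) follows.

The last three summands of $G$ are ideals, and the quotient by their sum is $S/(F)$. All four modules are Cohen–Macaulay of dimension $n-1$, so $G$ is too. This property passes from $\operatorname{gr}R_\Lambda$ to $R_\Lambda$. ∎

## 3. Proof of Theorem A

The Lemma applies to $\Lambda=\mathbb C^{14}$, since $f$ is linear in $p$ with coefficients having no common factor, and so is irreducible. Thus $H$ is an integral Cohen–Macaulay variety of dimension 13.

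Let $V=\{f=0\}\subset\mathbb C^{14}$, and let $U\subset V$ be the open set where the vectors $x,y,z$ are all nonzero. The functions $u,v,w\in\mathbb K$ are regular on $U$. So $H\to V$ is an isomorphism over $U$, and we also regard $U$ as an open subset of $H$.

**The action.** The group $\mathfrak S_3$ permutes the pairs $(x,u),(y,v),(z,w)$ and the indices of $p$. An element $\sigma$ of the first $\mathrm{GL}_2$ fixes $y,z,u$, sends $x$ to $\sigma x$, and multiplies $v,w$ by $\det\sigma$. It acts on $p$ by replacing the trilinear form $f$ with $(\det\sigma)f(\sigma^{-1}\,\cdot\,,\cdot\,,\cdot)$. This preserves (1), because $\sigma^{\mathsf T}J\sigma=(\det\sigma)J$. The other two factors act symmetrically.

**The complement of $U$.** At a point of $H$ with $x=0$ we have $f_x=0$, $vy=wz=0$ and $vw=0$. So one of the following holds:

- $v=w=0$, and $(y,z,p)$ satisfies the two coprime equations $f_x=0$;
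- $v\ne0$, $y=0$, $w=0$ and $u=-\det f_{xy}/v$;
- the preceding case holds with $(y,v)$ and $(z,w)$ interchanged.

Each locus has dimension at most 11, and dimension at most 4 for fixed $p\ne0$. By symmetry, the same bounds hold for $H\setminus U$.

**The fibres.** The fibre of $H\to\mathbb C^8_p$ over $p\ne0$ meets $U$ in an open subset of a hypersurface in $\mathbb C^6$. It therefore has dimension at most 5. Each of its components has dimension at least $13-8=5$, so the corresponding fibre of $\widehat H$ has pure dimension 4.

A general pencil of $2\times2$ matrices can be diagonalized by row and column operations. Hence a general $f$ is equivalent to $x_1y_1z_1+x_2y_2z_2$. For this form, the equations (1) are the $2\times2$ minors of
$$\begin{pmatrix}u&z_1&-y_2\\-z_2&v&x_1\\y_1&-x_2&w\end{pmatrix},$$
which define $\mathbb P^2\times\mathbb P^2$.

**The singular locus.** Consider the open set where $u\ne0$ or both $y$ and $z$ are nonzero. There the equations eliminate $v,w$ and embed $H$ in
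$$\{uJx=f_x\}\subset\mathbb C^{15}.\tag{6}$$
Differentiating in $x$ or in $p$, respectively, shows that (6) is smooth of dimension 13 on this set. So $H$ is smooth there. Over $u\ne0$ the scheme (6) is irreducible, and $H$ equals it.

By symmetry, a singular point of $H$ has $u=v=w=0$ and, say, $x=y=0$. It also satisfies $\det f_{xy}=0$. Hence $\dim\operatorname{Sing}H\le9$, and $H$ is normal by Serre's criterion.

**Factorial and Gorenstein.** The variety $U$ is a vector bundle of rank 7 over $(\mathbb C^2\setminus0)^3$, and its complement in $H$ has codimension at least 2. Thus $\operatorname{Cl}H=\operatorname{Cl}U=0$. The residue
$$\Omega=\operatorname{Res}\frac{d^2x\,d^2y\,d^2z\,d^8p}{f}$$
vanishes nowhere on $U$, so it generates $\omega_H$. Therefore $H$ is Gorenstein, with canonical module generated in weight $14-4=10$.

**Terminal.** Let $\widetilde V\subset\mathbb C^{14}\times(\mathbb P^1)^3$ consist of the points $(x,y,z,p;\xi,\eta,\zeta)$ with
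$$x\in\xi,\qquad y\in\eta,\qquad z\in\zeta,\qquad \sum p_{ijk}\xi_i\eta_j\zeta_k=0.$$
It is a vector bundle of rank 10 over $(\mathbb P^1)^3$, hence smooth. The map $\widetilde V\to V$ is proper and is an isomorphism over $U$. The complement of $U$ in $\widetilde V$ consists of three subbundles of rank 9. These map onto the divisors $\{x=0\}$, $\{y=0\}$, $\{z=0\}$ of $V$, along which $V$ is generically smooth. So no divisor is contracted, and $\Omega$ is regular on $\widetilde V$.

An exceptional divisor over $H$ has centre of dimension at most 11 on $V$. It is therefore exceptional over the smooth variety $\widetilde V$, and $\Omega$ vanishes along it. Since $\Omega$ generates $\omega_H$, its discrepancy is positive.

**The resolution.** The nine equations have linearly independent lowest-order terms, namely $\pm ux_i$, $\pm vy_j$, $\pm wz_k$, $vw$, $uw$, $uv$, all quadratic. So they are minimal generators. The minimal resolution of a Gorenstein quotient of codimension 4 is self-dual, so its ranks are $1,9,b,9,1$. Their alternating sum is zero, which gives $b=16$. ∎

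## 4. Proof of Theorem B(1)

Let $\dim\Lambda=5$ and $X=X_\Lambda$. The coordinates of weight 1 vanish simultaneously on $X$ exactly at the $u$-, $v$- and $w$-points $P_1,P_2,P_3$. Over all other points, $\mathbb C^*$ acts freely on the affine cone. By (6), the chart $u\neq0$ of $X$ is $X'/\pm1$, where
$$X'=\{Jx=f_x\}\subset\Lambda,\qquad u=1,\quad v=-\det f_{xy},\quad w=-\det f_{xz}.\tag{7}$$

### Step 1. Singularities and the canonical class

Call $\Lambda$ *good* if $\operatorname{Spec}R_\Lambda\setminus0$ is smooth of dimension 4. Equivalently, $\Lambda\times\mathbb C^3$ meets $H\setminus0$ only at smooth points, and transversally. This is a Zariski open condition on the Grassmannian.

A general $\Lambda$ is good. It avoids $\operatorname{Sing}H\setminus0$, which has dimension at most 9. Bertini's theorem gives transversality away from the $P_i$. At $P_1$ it suffices by (7) that $x_1,x_2$ be independent on $\Lambda$, and similarly at $P_2,P_3$.

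If $\Lambda$ is good, the singularities of $X$ are exactly the three half-points $P_i$. Conversely, suppose $X$ is a threefold whose singularities are three half-points. The germ $(X',0)$ is a three-dimensional complete intersection, smooth away from $0$, hence normal. Removing $0$ gives a connected étale double cover of a punctured neighbourhood of $P_1$. So $P_1$ is singular, and is therefore a half-point. The cover is then the universal one, and $(X',0)\cong(\mathbb C^3,0)$. The same holds at $P_2$ and $P_3$, so $X$ is smooth elsewhere and $\Lambda$ is good.

From now on let $\Lambda$ be good. Its nine linear equations form a regular sequence on $H$. Thus $R_\Lambda$ is Gorenstein, with canonical module generated in weight $10-9=1$. It is a normal domain by Serre's criterion. As $\mathbb C^*$ acts freely in codimension one, $\mathcal O_X(1)=\mathcal O_X(A)$ and $R_\Lambda=\bigoplus_m H^0(mA)$. So $X$ is a $\mathbb Q$-Fano threefold of genus 3, anticanonically embedded of codimension 4.

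### Step 2. The class group is $\mathbb ZA$

First take $\Lambda$ general, so that the entries of $x,y,z,p$ are general linear forms on $\mathbb P^4=\mathbb P(\Lambda)$. The planes $\{x=0\}$, $\{y=0\}$, $\{z=0\}$ meet transversally in pairs and have no common point. Blowing them up gives the smooth fourfold
$$T=\{x\in\xi,\ y\in\eta,\ z\in\zeta\}\subset\mathbb P^4\times(\mathbb P^1)^3.$$
The divisor $D=\{\sum p_{ijk}\xi_i\eta_j\zeta_k=0\}$ is a general hyperplane section of $T$ in the Segre embedding. It is smooth, and $\operatorname{Pic}T\to\operatorname{Pic}D$ is an isomorphism by the Lefschetz theorem for ample divisors on smooth projective varieties of dimension at least 4 [L, Example 3.1.25].

Let $T^\circ$ be the complement of the three planes in $\mathbb P^4$, viewed as an open subset of $T$. The surjection $\operatorname{Pic}T\to\operatorname{Pic}(D\cap T^\circ)$ factors through $\operatorname{Pic}T^\circ=\mathbb Z\,\mathcal O(1)$. Now $D\cap T^\circ$ is the open subset of $X$ coming from $U$. Its complement in $X$ has dimension at most 1, because $\dim(H\setminus U)\le11$ and $\Lambda$ is general. Hence $\operatorname{Cl}X=\mathbb ZA$.

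For any good $\Lambda$, let $Z$ be the blow-up of $X$ at the $P_i$, with exceptional divisors $E_i$. Near $E_1$ it is $(\mathrm{Bl}_0X')/\pm1$. So the varieties $Z$ form a smooth projective family over the connected space of good $\Lambda$.

Since $R_\Lambda$ is Cohen–Macaulay and half-points are rational singularities, $H^1(\mathcal O_Z)=H^2(\mathcal O_Z)=0$. Thus $\operatorname{Pic}Z=H^2(Z,\mathbb Z)$, and $\operatorname{Cl}X=\mathbb ZA$ holds exactly when $K_Z,E_1,E_2,E_3$ generate $H^2(Z,\mathbb Z)$. By Ehresmann's theorem this condition is constant in the family. It therefore holds for every good $\Lambda$, and $X$ is prime.

### Step 3. The type is No. 5.4

By symmetry we may work at $P_1$. By Step 2, numerical and linear equivalence agree on $Y$, so type No. 4.1 would give $h^0(2L)=4$. By (2), it suffices to show that a section
$$s=q+\alpha u+\beta v+\gamma w\qquad(q\text{ a quadric on }\Lambda,\ \ \alpha,\beta,\gamma\in\mathbb C)$$
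with $\operatorname{ord}_{P_1}s\ge6$ is a quadratic form in $x_1,x_2$.

Let $\Pi=\{x=0\}\subset\Lambda$ be the tangent space of $X'$ at $0$, and let $g=(g_1,g_2)^{\mathsf T}=f_x|_\Pi$.

*The cubics $g_1,g_2$ are coprime.* Over each zero of $g$ in $\mathbb P(\Pi)$ lies a curve in $X\cap\{x=0\}$:

- If $y,z\ne0$, the identities $f_x=f_{xy}y=f_{xz}z$ force $\det f_{xy}=\det f_{xz}=0$. Take $v=w=0$ and $u$ arbitrary.
- If $y=0$, take $w=0$ and $uv=-\det f_{xy}$. The case $z=0$ is symmetric.

But $X\cap\{x=0\}$ is the intersection of two distinct prime divisors, so it contains no surface. Hence $g$ has only finitely many zeros in $\mathbb P(\Pi)$, as claimed.

Expand $s$ on $X'$ using (7). The terms of order 0 and 2 give $\alpha=0$ and $q=l^{\mathsf T}Jx$ for a pair $l$ of linear forms. The terms of order 4 give
$$l^{\mathsf T}g=\beta\det f_{xy}+\gamma\det f_{xz}\quad\text{on }\Pi.\tag{8}$$

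Choose $0\ne o\in\Pi$ with $y(o)=0$. Then $z(o)\ne0$. Otherwise all the equations (1) would vanish to second order at $(o,0,0,0)$, contradicting goodness. Work in the local ring $\mathcal O$ of $\Pi$ at $o$, and put $M=f_{xy}$, so that $g=My$. Since $(\det f_{xz})z=\operatorname{adj}(f_{xz})\,g$, we have $\det f_{xz}\in(g_1,g_2)$.

Suppose $\beta\ne0$. Then (8) gives $\det M=c^{\mathsf T}g$ for some $c\in\mathcal O^2$. This is impossible by a special case of Wiebe's lemma [W], which we check directly. We have $(\operatorname{adj}M-yc^{\mathsf T})g=0$, so coprimality gives
$$\operatorname{adj}M-yc^{\mathsf T}=e\,(Jg)^{\mathsf T}\qquad\text{for some }e\in\mathcal O^2.$$
Multiply on the left by $(Jy)^{\mathsf T}$. Since $(Jy)^{\mathsf T}\operatorname{adj}M=(Jg)^{\mathsf T}$ and $(Jy)^{\mathsf T}y=0$, we obtain $(Jy)^{\mathsf T}e=1$. This contradicts $y(o)=0$.

Thus $\beta=0$, and likewise $\gamma=0$. Now (8) is a relation with linear coefficients between coprime cubics, so $l|_\Pi=0$. Hence $s$ is a quadratic form in $x_1,x_2$. ∎

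## 5. Proof of Theorem B(2)

Let $P_1,P_2,P_3$ be the half-points of $X$, and suppose $X$ is of type No. 5.4 at $P_1$. The only information we use about the Sarkisov link is (3). Put $R=\bigoplus_mH^0(mA)$ and $S=\operatorname{Sym}R_1$, a polynomial ring in five variables.

Riemann–Roch [R, §10] and Kawamata–Viehweg vanishing give
$$h^0(mA)=\tfrac1{12}m(m+1)(2m+1)A^3+2m+1-\tfrac34\lceil m/2\rceil\qquad(m\ge0).$$
Taking $m=1$ gives $A^3=11/2$. Summing over $m$, the Hilbert series of $R$ is
$$\frac{11\,t(1+t)}{4(1-t)^4}+\frac{1+t}{(1-t)^2}-\frac{3t}{4(1-t)(1-t^2)},$$
which equals (5) for $n=5$.

Call $P_i$ *simple* if the linear terms at $P_i$ of the sections in $R_1$ span all linear forms on $\mathbb C^3$. A simple point is an isolated base point of $|A|$. After blowing it up, the anticanonical map $\varphi\colon X\dashrightarrow\mathbb P^4$ sends the exceptional divisor $E_i$ isomorphically onto a plane $\Pi_i$. The ideal $I_i\subset S$ of this plane is generated by the sections in $R_1$ of order at least 3 at $P_i$. By (2) and (3), $P_1$ is simple.

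### Step 1. The image has degree at least 4

The closure $W$ of the image of $\varphi$ is irreducible, spans $\mathbb P^4$ and contains $\Pi_1$. So it is a hypersurface $\{F=0\}$, with $F$ irreducible of degree $d\ge2$, and $S/(F)\subset R$. We claim that
$$F\ne la+bc\quad\text{for forms with }\deg l=1\text{ and }\deg b,\deg c\in\{1,2\}.\tag{9}$$
Otherwise one of $b,c$, say $b$, vanishes on the prime divisor $\{l=0\}$ of $X$. Then $b=lb'$ in $R$, with $b'\in R_0$ or $R_1$. Since $\deg b<d$, this identity holds in $S$. Thus $l$ divides $F$, a contradiction.

Because $F\in I_1$, (9) gives $d\ge4$.

### Step 2. Bézout's theorem

Let $s_1,s_2,s_3\in R_1$ be general, with divisors $D_1,D_2,D_3$. The intersection $D_1\cap D_2$ supports an ample divisor on the irreducible surface $D_1$. So it is a connected curve, and it passes through every $P_i$. Write the cycle $D_1\cdot D_2$ as $B+C$, where $B$ collects the components contained in the base locus $\mathrm{Bs}|A|$.

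Outside the base locus, $C$ meets $D_3$ in $d\deg\varphi$ points. Hence
$$A\cdot B+\sum_{Q\in\mathrm{Bs}|A|}(C\cdot D_3)_Q\ \le\ \frac{11}2-d\deg\varphi\ \le\ \frac32.\tag{10}$$
At a half-point, the local intersection number is half of the one computed on $\mathbb C^3$. A base point lying on $C$ contributes at least

- $1$ if it is a smooth point of $X$;
- $\frac12$ if it is a simple half-point;
- $\frac32$ if it is a non-simple half-point.

In the last case, the linear terms of $s_1,s_2$ span those of all of $R_1$. So some $s_3-\lambda s_1-\mu s_2$ has order at least 3 there, and it agrees with $s_3$ on $C$.

The isolated base point $P_1$ lies on $C$ and contributes at least $\frac12$. Suppose $B\ne0$. Then $A\cdot B\ge\frac12$, since $2A$ is Cartier. By connectedness $C$ meets $B$. A point of $C\cap B$ is not a simple half-point, so it contributes at least 1. The total is at least 2, contradicting (10).

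Thus $B=0$, and all three $P_i$ lie on $C$. Now (10) forces **all the $P_i$ to be simple, $d=4$, and $\varphi$ to be birational.**

### Step 3. The planes meet pairwise in points

If $I_i=(l,l')$ and $F\in I_i^2$, then $F=la+l'^2c$, contrary to (9). So $F\notin I_i^2$, and the local ring of $W$ along $\Pi_i$ is a discrete valuation ring. Since $\varphi$ is birational, it is the valuation ring of $E_i$. The three planes are therefore distinct, and $(*)$ holds.

If two of the planes lay in a hyperplane, their ideals would be $(l,l')$ and $(l,l'')$. Then $F=la+(l'l'')c$, again contrary to (9). So for $i\ne j$ the four generators of $I_i$ and $I_j$ are linearly independent. Consequently
$$I_i^k\cap I_j=I_i^kI_j\qquad(i\ne j,\ k\ge1).\tag{11}$$
Write $I_1=(x_1,x_2)$, $I_2=(y_1,y_2)$ and $I_3=(z_1,z_2)$.

### Step 4. The planes have no common point

Suppose they have one. Then $I_3\subset I_1+I_2$, and we can choose generators with $z_j\equiv y_j\pmod{I_1}$. By (11), $F=y_1b_1+y_2b_2$ with cubics $b_j\in I_1$. Then
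$$F-z_1b_1-z_2b_2\in I_1^2\cap I_3=I_1^2I_3,$$
so $F=z_1c_1+z_2c_2$ with $c_j\equiv b_j\pmod{I_1^2}$.

The fraction $b_2/y_1=-b_1/y_2$ lies in $R_2$, because $y_1$ and $y_2$ define distinct prime divisors on $X$. The same holds for $c_2/z_1$. Their difference is
$$s=\frac{b_2}{y_1}-\frac{c_2}{z_1}=\frac{b_2(z_1-y_1)+(b_2-c_2)y_1}{y_1z_1}\in R_2.$$
The numerator is a quartic in $I_1^2$, so its order at $P_1$ is at least $3+3+1+1=8$. The denominator has order 2. Thus $s\in H^0(2L)$ by (2).

By (3), $H^0(2L)$ is spanned by $x_1^2,x_1x_2,x_2^2$, so $\nu_2(s)\ge0$. But (4) gives $\nu_2(s)=-1$, a contradiction.

### Step 5. Conclusion

By Step 4, the entries of $x,y,z$ span $R_1$. Choose the generators of $I_3$ so that $x_1,x_2,y_1,y_2,z_1$ are coordinates and $z_2$ is a linear form in $x,y$. Write
$$F=z_1a+F_0(x,y).$$
Both $a$ and $F_0$ lie in the monomial ideal $I_1I_2$, since $F$ does. As $F\in I_3$, we have $F_0=z_2b$ for some $b$. Since $z_2$ lies in neither $I_1$ nor $I_2$, we get $b\in I_1\cap I_2=I_1I_2$. Hence $F\in I_1I_2I_3$, that is,
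$$F=\sum p_{ijk}x_iy_jz_k\qquad\text{for some }p_{ijk}\in R_1.$$

The fourteen linear forms $x,y,z,p$ embed $R_1^*$ as a five-dimensional subspace $\Lambda\subset\mathbb C^{14}$, and $F=f|_\Lambda$. By the Lemma, $R_\Lambda$ is the subring of $\mathbb K$ generated by $S/(F)$ and $u,v,w$. These three fractions lie in $R_2$, for the same reason as $b_2/y_1$ in Step 4. So $R_\Lambda\subset R$.

Both rings have Hilbert series (5) with $n=5$, so they are equal. Therefore $X=\operatorname{Proj}R=X_\Lambda$. By Theorem B(1), this embedding is anticanonical of codimension 4. ∎
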